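\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-main}{Theorem 1}

\newcommand{\E}{\mathbb E}

\begin{document}
\title{A direct proof of the junta theorem for the $\ell^1$-grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini, Ellis, Friedgut, Keller and Sen proved that every $A \subset [k]^n$ is $\epsilon$-close to a junta on at most $\exp(C|\partial A|/(k^{n-1}\epsilon))$ coordinates, where $\partial A$ is the edge-boundary of $A$ in the $\ell^1$-grid. Their argument transfers the problem to the discrete cube and appeals to Friedgut's junta theorem. We give a short proof which assumes neither that theorem nor the analytic tools behind it. It is a single induction, in which one side of a box is cut in half, supported by an elementary numerical inequality. All values of $k$ are treated at once, and we obtain $C=9$.
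\end{abstract}

\section{Introduction}

Let $[k]=\{1,\ldots,k\}$. The {\em $\ell^1$-grid} is the graph on $[k]^n$ in which $x$ and $y$ are adjacent when $\sum_j |x_j-y_j|=1$. The {\em edge-boundary} $\partial A$ of a set $A\subset[k]^n$ consists of the edges with exactly one endpoint in $A$.

By an inequality of Bollob\'as and Leader \cite{bl}, a set containing between a quarter and three quarters of the vertices has at least $k^{n-1}$ boundary edges. Benjamini, Ellis, Friedgut, Keller and Sen \cite{befks} showed that a set with $O(k^{n-1})$ boundary edges is almost determined by a bounded number of coordinates. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{The junta theorem for the $\ell^1$-grid}

Throughout, expectations and norms refer to the uniform probability measure. Two functions $f,g$ are {\em $\epsilon$-close} if $\|f-g\|_1\le\epsilon$, and an {\em $M$-junta} is a function depending on at most $M$ coordinates. We write $1_A$ for the indicator function of $A$.

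\begin{theorem}
\label{thm:main}
For every $A\subset[k]^n$ and every $\epsilon>0$, there is an $M$-junta $g:[k]^n\to\{0,1\}$ which is $\epsilon$-close to $1_A$, with
$$M\le\exp\left(\frac{9|\partial A|}{k^{n-1}\epsilon}\right).$$
\end{theorem}

This is the main theorem of \cite{befks} (Theorem 4 of the arXiv version), with $9$ in place of the constant $16+8\sqrt{3\ln 2}\approx 27.5$. The case $k=2$ is Friedgut's junta theorem \cite{friedgut}. An example in \cite{befks} shows that only the constant in the exponent can be improved.

Our proof runs as follows. Reveal the coordinates in order, and let $v_j$ be the variance of $1_A$ accounted for by the $j$th of them. Let $p_j$ be the proportion of lines in direction $j$ on which $1_A$ is non-constant. We show that
$$\sum_{j=1}^n v_j\ln(1/p_j)\le \frac{4|\partial A|}{k^{n-1}},$$
so that the coordinates with small $p_j$ together account for little of the variance. To prove this, we cut the grid in half across the first direction and average over the two halves. The left-hand side falls by at most $\frac54p_1$, however many other coordinates there are. The right-hand side falls by at least $\frac43p_1$, because the lines in the first direction have become shorter.

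\subsection{Related work}

The proof in \cite{befks} has three parts. When $k$ is a power of $2$, the coordinates are written in binary and the total influence of the resulting function on the cube is estimated. Friedgut's theorem, originally proved by Fourier analysis and hypercontractivity, is then applied. Finally, a general grid is blown up to one whose side is a large power of $2$, and the junta is transferred back. Binary encodings of this kind go back to Bourgain, Kahn, Kalai, Katznelson and Linial \cite{bkkkl}, whose notion of influence is our $p_j$; see also \cite{revisited,coalitions}. Our gain from halving an interval reflects the observation, used in these works, that the less significant binary digits have geometrically smaller influence.

The closest precedent for our method is the work of Rossignol \cite{rossignol} and of Falik and Samorodnitsky \cite{fs}. They bound the entropies of squared martingale differences by means of the log-Sobolev inequality on the cube. In \cite{fs} this is used to prove Friedgut's theorem, and Appendix B of its arXiv version also proves the entropy bound by induction on the dimension. We take the martingale decomposition from these papers. For $k=2$, our Proposition \ref{prop:key} follows easily from the results of \cite{fs}, and our induction should be regarded as a variant of theirs. Lemma \ref{lem:two} is a dual, non-sharp form of the two-point log-Sobolev inequality (see \cite{gross}). The last step, which keeps the influential coordinates and rounds, is as in \cite{friedgut}. Another proof of Friedgut's theorem from the log-Sobolev inequality appears in \cite{kkkms}.

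The known arguments that work on the grid or torus itself give weaker bounds. Sachdeva and Tulsiani \cite{st} extended the martingale method to products of graphs, but the log-Sobolev constant of the $k$-cycle costs them a factor of $k$ in the exponent. Bouyrie's semigroup proof \cite{bouyrie} loses a factor of $k\log(1/\epsilon)$.

Our contribution is to run the induction over boxes, halving a side instead of removing a coordinate, and to apply it directly to $\sum_j v_j\ln(1/p_j)$. This gives the sharp dependence on $k$ with no encoding and no blow-up. It also needs no Fourier analysis, hypercontractivity or high-dimensional log-Sobolev inequality, and no result from the papers above is used.

\subsection{Organization of the paper}

Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:conclusion} records a variant and an open problem.

\section{Proof of the junta theorem}
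\label{sec:proof}

A {\em box} is a product $X=K_1\times\cdots\times K_n$ of finite non-empty intervals of integers, with adjacency defined as in the grid. A {\em fibre in direction $j$} is a subset of $X$ obtained by fixing every coordinate except the $j$th.

For $u:X\to\mathbb R$ and $0\le j\le n$, let $E_ju$ be the conditional expectation of $u$ given $x_1,\ldots,x_j$, and for $j\ge1$ put $D_j=E_j-E_{j-1}$. The $E_j$ are orthogonal projections onto nested subspaces, and $E_n$ is the identity. Hence, by Pythagoras' theorem,
\begin{equation}
\label{eq:pyth}
\sum_{j>m}\|D_ju\|_2^2=\|u-E_mu\|_2^2\le\|u\|_2^2\qquad(0\le m\le n).
\end{equation}

Given $f:X\to\{0,1\}$, call an edge a {\em boundary edge} if $f$ differs at its endpoints, and define
\begin{align*}
v_j&=\|D_jf\|_2^2,\\
p_j&=\text{the proportion of fibres in direction $j$ on which $f$ is non-constant},\\
b_j&=\text{the average number of boundary edges in a fibre in direction $j$}.
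\end{align*}
Note that $p_j\le\min\{1,b_j\}$. If $p_j=0$, then $f$ does not depend on $x_j$, so $v_j=0$. We use the conventions $\ln0=-\infty$ and $0\cdot(\pm\infty)=0$, and set
$$\Phi=\sum_{j=1}^n v_j\ln(1/p_j),\qquad b=\sum_{j=1}^n b_j.$$
Every term of $\Phi$ is finite and non-negative.

We need one numerical inequality.

\begin{lemma}
\label{lem:two}
Let $\lambda,\mu>0$ and $\alpha,\beta\ge0$ satisfy $\lambda+\mu=\lambda\alpha+\mu\beta=1$. Then for all $y,z\in\mathbb R$,
$$\lambda y^2\ln\alpha+\mu z^2\ln\beta\le(y-z)^2.$$
\end{lemma}

\begin{proof}
We may assume that $w:=\lambda y^2+\mu z^2>0$. By $\ln t\le t-1$ and the AM--GM inequality,
$$y^2\ln\alpha\le2y^2(\sqrt\alpha-1)\le y^4/w+w\alpha-2y^2,$$
and similarly for $z$ and $\beta$. Therefore
$$\lambda y^2\ln\alpha+\mu z^2\ln\beta\le\frac{\lambda y^4+\mu z^4}{w}-w=\frac{\lambda\mu(y+z)^2}{w}\,(y-z)^2.$$
The last fraction is at most $1$, since $w-\lambda\mu(y+z)^2=(\lambda y-\mu z)^2$.
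\end{proof}

\begin{proposition}
\label{prop:key}
For every box $X$ and every $f:X\to\{0,1\}$, we have $\Phi\le4b$.
\end{proposition}

\begin{proof}
We use induction on $|X|$. If $|X|=1$, both sides vanish. Otherwise, we may assume that $|K_1|\ge2$, since deleting a side with only one point changes neither $\Phi$ nor $b$. Cut $K_1$ into two intervals $K'$ and $K''$ whose relative sizes $\lambda$ and $\mu=1-\lambda$ are both at most $2/3$. This cuts $X$ into two smaller boxes. We mark the quantities belonging to the two restrictions of $f$ with one and two primes respectively.

For $j\ge2$, each fibre in direction $j$ lies in one of the two boxes. Also, $D_j$ involves no averaging over $x_1$, so it commutes with restricting or fixing $x_1$. Hence
\begin{equation}
\label{eq:avg}
(v_j,p_j,b_j)=\lambda(v_j',p_j',b_j')+\mu(v_j'',p_j'',b_j'')\qquad(j\ge2).
\end{equation}
Each fibre in direction $1$ is cut in two, so $b_1'+b_1''\le b_1$, and therefore $\lambda b_1'+\mu b_1''\le\frac23b_1\le b_1-\frac13p_1$. Together with (\ref{eq:avg}), this gives
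\begin{equation}
\label{eq:gain}
\lambda b'+\mu b''\le b-\tfrac13p_1.
\end{equation}
It now suffices to prove that
\begin{equation}
\label{eq:cost}
\Phi\le\lambda\Phi'+\mu\Phi''+\tfrac54p_1,
\end{equation}
for then the induction hypothesis and (\ref{eq:gain}) give $\Phi\le4b-\frac43p_1+\frac54p_1\le4b$.

Write $\Phi-\lambda\Phi'-\mu\Phi''=\sum_j\Delta_j$, where
$$\Delta_j=v_j\ln(1/p_j)-\lambda v_j'\ln(1/p_j')-\mu v_j''\ln(1/p_j'').$$
For $s\in K_1$, define $f_s:X\to\{0,1\}$ by $f_s(x)=f(s,x_2,\ldots,x_n)$. Two such functions can differ at $x$ only if $f$ is non-constant on the fibre through $x$ in direction $1$. So
\begin{equation}
\label{eq:slices}
\|f_s-f_t\|_2^2=\|f_s-f_t\|_1\le p_1\qquad(s,t\in K_1).
\end{equation}

First consider $j=1$. The quantity $v_1$ is the variance of the numbers $\E f_s$ $(s\in K_1)$, which by (\ref{eq:slices}) lie in an interval of length $p_1$. Thus $v_1\le p_1^2/4$, and
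$$\Delta_1\le v_1\ln(1/p_1)\le p_1/4.$$

Now let $j\ge2$. Choose $s\in K'$, $t\in K''$ and $x\in X$ independently and uniformly, and put $y=D_jf_s(x)$ and $z=D_jf_t(x)$. Then $\E y^2=v_j'$ and $\E z^2=v_j''$. If $p_j>0$, then by (\ref{eq:avg}) we may apply Lemma \ref{lem:two} with $\alpha=p_j'/p_j$ and $\beta=p_j''/p_j$. Taking expectations, we obtain
$$\Delta_j=\lambda v_j'\ln\alpha+\mu v_j''\ln\beta\le\E(y-z)^2=\E_{s,t}\|D_j(f_s-f_t)\|_2^2.$$
If $p_j=0$, then $\Delta_j=0$ and the same bound holds. Summing over $j$ and using (\ref{eq:pyth}) and (\ref{eq:slices}),
$$\sum_{j\ge2}\Delta_j\le\E_{s,t}\|f_s-f_t\|_2^2\le p_1.$$
This proves (\ref{eq:cost}), and with it the proposition.
\end{proof}

We can now deduce the main theorem.

\begin{theorem-main}
For every $A\subset[k]^n$ and every $\epsilon>0$, there is an $M$-junta $g:[k]^n\to\{0,1\}$ which is $\epsilon$-close to $1_A$, with $M\le\exp(9|\partial A|/(k^{n-1}\epsilon))$.
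\end{theorem-main}

\begin{proof}
Let $f=1_A$, so that $b=|\partial A|/k^{n-1}$. We may assume that $b>0$ and $\epsilon<1$, as otherwise a constant function will do. Order the coordinates so that $p_1\ge\cdots\ge p_n$, and let $M$ be the number of $j$ with $p_j>e^{-8b/\epsilon}$. Since $\sum_jp_j\le b\le e^{b/\epsilon}$, we have
$$M\le b\,e^{8b/\epsilon}\le e^{9b/\epsilon}.$$
Put $h=E_Mf$. For $j>M$ we have $\ln(1/p_j)\ge8b/\epsilon$, so (\ref{eq:pyth}) and Proposition \ref{prop:key} give
$$\|f-h\|_2^2=\sum_{j>M}v_j\le\frac{\epsilon}{8b}\,\Phi\le\frac\epsilon2.$$
Let $g$ be the indicator function of $\{h\ge1/2\}$; this is an $M$-junta. Given $x_1,\ldots,x_M$, the function $f$ has variance $h(1-h)$ and differs from $g$ with probability $\min\{h,1-h\}\le2h(1-h)$. Hence $\|f-g\|_1\le2\|f-h\|_2^2\le\epsilon$.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclusion}

The edge-boundary enters the induction only through (\ref{eq:gain}), so other ways of charging a fibre can be substituted. For example, charge $\ln(1+r)$ to a fibre with $r$ boundary edges, and let $L$ be the sum over all directions of the average charge. If a fibre with $r\ge1$ is cut into pieces with $r'$ and $r''$ boundary edges, then by concavity
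$$\lambda\ln(1+r')+\mu\ln(1+r'')\le\ln(1+2r/3)\le\ln(1+r)-\ln(6/5).$$
So $\lambda L'+\mu L''\le L-p_1\ln(6/5)$. Since $7\ln(6/5)>5/4$, the same induction gives $\Phi\le7L$. As $\sum_jp_j\le2L$, the threshold $e^{-14L/\epsilon}$ then yields a junta on at most $\exp(15L/\epsilon)$ coordinates. Up to the constant, this bound also follows from the refined junta theorem of \cite{befks}, which takes the measure of $A$ on each fibre into account as well, and which we have not reproved here.

We do not know the best constant in Proposition \ref{prop:key}. For the cube $A=[a]^n\subset[k]^n$ with $\theta=a/k<1$, we have $p_j=b_j=\theta^{n-1}$ and $\sum_jv_j=\theta^n(1-\theta^n)$. Thus $\Phi/b\to\theta\ln(1/\theta)$ as $n\to\infty$, and the best constant lies between $1/e$ and $4$. It would be interesting to determine it.

\end{document}
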